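\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}
\renewcommand{\qed}{\hfill$\square$\medskip}
\def\problem#1{\textsc{#1}}
\def\CC{\mathcal{C}}
\def\Oh{\mathcal{O}}
\def\id{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Reconfiguration under arbitrary structural restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine which restrictions on the structure of a constraint satisfaction problem make its reconfiguration tractable. For every recursively enumerable class of relational structures, we classify the problem of reconfiguring homomorphisms from a member of the class to a target given in the input. For bounded arity, the problem is in P, equivalent to parameterized \problem{Clique}, or XL-complete. For unbounded arity, the same division identifies the fixed-parameter tractable classes under the Exponential Time Hypothesis. On connected structures, deciding connectivity of the whole solution graph obeys the same classification. The main parameter, which we call memory, also determines within a factor of two the exponent of the largest reconfiguration distance.
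\end{abstract}

\section{Introduction}
A reconfiguration problem asks how the solutions of a combinatorial problem are linked by small changes. In constraint satisfaction, the solutions are homomorphisms from a structure $A$, which records which variables are constrained together, to a structure $B$, which records what the constraints allow. A step changes the value of one variable. The basic questions are whether one given solution can be reached from another, and whether all solutions can be reached from one another. The best known cases concern graph colorings~\cite{BC} and satisfying assignments~\cite{GKMP}, and much work has gone into other fixed targets $B$~\cite{Whomotopy,LMS,MSS}.

Restrictions on $A$ were taken up by Wrochna~\cite{W}. He showed that small treewidth does not help: for a certain fixed digraph $B$, reachability is PSPACE-complete on directed paths. For orientations of a subgraph-closed class of loopless graphs, he proved that reachability is polynomial for every fixed $B$ exactly when treedepth is bounded, unless P${}={}$PSPACE. This does not settle other classes; the same paper solves the undirected problem on all trees. The complexity of connectivity was left open. Later work sharpened the hardness results for particular problems~\cite{Z,AHMS} and identified XL as the natural class for reconfiguration with few tokens~\cite{BGS,tape}; see also the survey~\cite{survey}. Closest to our subject, Hatanaka, Ito and Zhou~\cite{HIZ} allowed arbitrary constraints. They gave algorithms for bounded vertex cover number, and for bounded treedepth together with bounded domain size.

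For the mere existence of a solution, structural restrictions are well understood when $B$ is part of the input. A class of structures $A$ of bounded arity is tractable exactly when its cores have bounded treewidth, unless FPT${}={}$W[1]. This is Grohe's theorem~\cite{Grohe}, whose algorithmic half is due to Dalmau, Kolaitis and Vardi~\cite{DKV}. For unbounded arity, fixed-parameter tractability is governed by submodular width~\cite{Marx,CGLP}. We give the corresponding classification for reconfiguration.

\subsubsection*{Results}
Call a set of variables \emph{determining} if, whatever the target, two solutions that agree on it can be transformed into each other. The \emph{memory} $\mu(A)$ of a connected structure is the least size of a determining set, measured by its fractional edge cover number. A class is \emph{narrow} if, roughly, it has small determining sets whose possible changes are generated by patterns of bounded width. Our main result, Theorem~\ref{thm:main}, divides all recursively enumerable classes into three kinds. The parameter is the size of $A$.
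\begin{itemize}
\item For narrow classes, reachability is fixed-parameter tractable. It is in P if the arity is bounded.
\item For all other classes of bounded memory, it reduces to \problem{Clique}. It is W[1]-hard if the arity is bounded, and for any arity it is not fixed-parameter tractable under the Exponential Time Hypothesis (ETH).
\item For classes of unbounded memory, it is XL-complete, and in particular W[$t$]-hard for every $t$.
\end{itemize}
For classes of connected structures, all three statements also hold for connectivity. No closure property is assumed, and loops are allowed.

The middle case requires loops. Without them we obtain an explicit dichotomy between P and XL-completeness, for any arity (Theorem~\ref{thm:loopless}). For example, a class of loopless digraphs is on the easy side exactly when its components have bounded vertex cover number after dominated vertices are repeatedly deleted. Memory also has an unconditional meaning for each single structure: over targets of size $N$, the largest finite distance between solutions lies between $N^{\mu(A)/2-o(1)}$ and $\Oh(N^{\mu(A)})$ (Theorem~\ref{thm:exponent}).
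\medskip

Structures are finite, and their relations have positive arity and are given by listing tuples. We write $|A|$ for the number of elements and $\|A\|$ for the size of the description. Two distinct elements are adjacent if they occur in a common tuple; components, vertex covers and treewidth refer to this graph. The \emph{solution graph} $\Hom(A,B)$ has the homomorphisms $A\to B$ as vertices, adjacent when they differ on one element. We write $g\sim h$ if $g,h$ are connected in it, and count the empty graph as connected. Given $A\in\CC$ and any $B$ of the same signature, $\problem{Reachability}(\CC)$ asks whether two given homomorphisms are connected, and $\problem{Connectivity}(\CC)$ asks whether $\Hom(A,B)$ is connected. Membership in $\CC$ is a promise. By $f(A)$ we mean some computable function of $A$, not always the same. See~\cite{FG} for parameterized complexity.

\section{Memory}
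The solution graph is the Cartesian product of the solution graphs of the components of $A$, and a one-element component contributes a complete graph. Algorithms can thus handle components separately. Lower bounds for reachability need only concern one component: send the others to a new element $*$ of the target, with a tuple $(*,\dots,*)$ in every relation. So from now on, except in statements about classes, $A$ is connected and $|A|\geq2$.

Two observations will be used throughout. First, $g\sim h$ implies $\varphi g\sim\varphi h$ for any homomorphism $\varphi$ out of the target. In particular, if an endomorphism $k$ of $A$ satisfies $k\sim\id$, then $gk\sim g$ for all $g$. Second, the images of two adjacent homomorphisms together form a connected set of at most $|A|+1$ elements.

For $X\subseteq A$, the \emph{double} of $A$ along $X$ consists of two copies of $A$ identified on $X$. Let $\iota,\iota'$ be the two embeddings of $A$. A homomorphism from the double is just a pair of homomorphisms from $A$ that agree on $X$. The double along $A\setminus\{c\}$ is denoted $A^c$; it consists of $A$ and a twin $c'$ of $c$.

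The set $X$ is \emph{determining} if $\iota\sim\iota'$ in the double along $X$. Equivalently, for every $B$, any two homomorphisms $A\to B$ that agree on $X$ are connected. Their distance is then at most $f(A)$. Let $\rho^*(X)$ be the least total of nonnegative weights on the tuples of $A$ such that each element of $X$ lies in tuples of total weight at least $1$. For arity at most $r$ we have $|X|/r\leq\rho^*(X)\leq|X|$. The \emph{memory} of $A$ is the computable number
$$\mu(A)=\min\{\rho^*(X)\mid X\text{ is determining}\}.$$
A one-element structure has memory $0$, and the memory of a disconnected structure is the largest memory of a component.

To see where information can be stored, we shrink $A$ as far as reconfiguration allows. Choose an endomorphism $e\sim\id$ with smallest image. Its powers are also connected to $\id$, and one of them is idempotent. So we may assume that $e$ is a retraction onto an induced substructure $C$. We keep $e$ and $C$ fixed. They replace the folding of dominated vertices familiar from graphs~\cite{BW,Kozlov}, to which we return in Section~\ref{sec:loopless}.

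A structure \emph{over} $C$ is a structure $B$ with a homomorphism $p:B\to C$. A \emph{section} is a homomorphism $s:C\to B$ with $ps=\id$. We say that $g:A\to B$ has \emph{type} $\sigma\in\Aut(C)$ if $pg|_C=\sigma$. It is \emph{principal} if it has type $\id$. If it has no type, that is, if $pg|_C$ is not surjective, it is \emph{degenerate}.

\begin{lemma}\label{lem:type}
If $g$ has type $\sigma$, then so does every $h\sim g$. Moreover, $g\sim s\sigma e$ for the section $s=g|_C\,\sigma^{-1}$.
\end{lemma}
\begin{proof}
Let $k$ be connected to $e$ in $\Hom(A,C)$. Then $ke\sim k\sim\id$ in $\Hom(A,A)$, so the choice of $e$ implies that $k$ permutes $C$. Two permutations cannot differ on exactly one element. Following a path from $e$, we conclude that $k|_C=\id$.

Now $\sigma^{-1}ph\sim\sigma^{-1}pg\sim\sigma^{-1}pge=e$, which gives the first claim. The second holds because $s\sigma e=ge$.
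\qed\end{proof}

An element $c\in C$ is \emph{free} if $A^c$ retracts onto $C^c$, and \emph{sticky} otherwise. Informally, $c$ is sticky if the discarded part of $A$ can obstruct a change of $c$. A \emph{cell} is either a pair of adjacent elements of $C$ or a single sticky element. Cells will hold bits. Protecting a bit by writing it at both ends of an edge is a standard idea in storage codes on graphs~\cite{Mazumdar}.

Assign to the indices $1,\dots,\ell$ cells $F_1,\dots,F_\ell$, possibly with repetitions. For $y\in\{0,1\}^\ell$ and $c\in C$, put
$$s_y(c)=\big(c,\ (y_i)_{i:\,c\in F_i}\big).$$
The \emph{storage} $W$ is the structure whose elements and tuples are the images of those of $C$ under the maps $s_y$. The first coordinate makes it a structure over $C$.

\begin{lemma}\label{lem:storage}
The sections of $W$ are exactly the maps $s_y$. If $s_ye\sim s_{y'}e$, then $y=y'$.
\end{lemma}
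\begin{proof}
A section gives a value of bit $i$ at each element of $F_i$. If there are two such elements, they lie in a common tuple, so the values agree. Thus each section equals $s_y$ for a unique $y$.

By Lemma~\ref{lem:type}, it remains to exclude adjacent principal homomorphisms $g,g'$ whose restrictions to $C$ are $s_y,s_{y'}$ with $y_i\neq y'_i$. They would differ on all of $F_i$, so $F_i=\{c\}$ with $c$ sticky. Map an element of $W$ over $c$ to $c$ if its bit $i$ equals $y_i$, and to $c'$ otherwise. Map all other elements to their first coordinates. In any tuple of $W$ the entries over $c$ are equal, so this is a homomorphism $W\to C^c$. Composing it with the homomorphism $A^c\to W$ given by $g,g'$ yields a retraction onto $C^c$, a contradiction.
\qed\end{proof}

\begin{lemma}\label{lem:cells}
A set $X\subseteq C$ is determining if and only if it meets every cell. The minimum defining $\mu(A)$ is attained by such a set, with weights on tuples of $C$.
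\end{lemma}
\begin{proof}
If $X$ misses a cell, store one bit there. By Lemma~\ref{lem:storage}, the maps $s_0e$ and $s_1e$ agree on $X$ but are not connected.

Suppose that $X$ meets every cell and $g,g':A\to B$ agree on $X$. Change $g|_C$ into $g'|_C$ one element at a time. Every tuple of $C$ involves at most one element outside $X$, so all intermediate maps are homomorphisms. Consecutive ones $h,h'$ differ at a free element $c$ and define a homomorphism $C^c\to B$. Composing with the retraction $A^c\to C^c$ extends them to adjacent homomorphisms $k,k':A\to B$. Hence $he=ke\sim k\sim k'\sim k'e=h'e$. Altogether $g\sim ge\sim g'e\sim g'$.

Finally, let $X\subseteq A$ be determining. If $g,g'$ agree on $e(X)$, then $ge,g'e$ agree on $X$, so $g\sim g'$. Thus $e(X)$ is determining. Moving the weight of each tuple to its image under $e$ turns a fractional cover of $X$ into one of $e(X)$.
\qed\end{proof}

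\begin{lemma}\label{lem:packing}
For integers $b,\ell\geq1$ with $\ell\leq b\mu(A)/2$, there is a storage for $\ell$ bits with at most $f(A)2^b$ elements and tuples.
\end{lemma}
\begin{proof}
Let $\nu$ be the least total of nonnegative weights on the tuples of $C$ such that each cell meets tuples of total weight at least $1$. Cells have at most two elements, so in an optimal weighting the elements covered with weight at least $1/2$ form a set $X$ that meets every cell. Doubling the weights shows $\rho^*(X)\leq2\nu$. Together with Lemma~\ref{lem:cells} this gives
\begin{equation}\label{eq:lp}
\nu\leq\mu(A)\leq\rho^*(X)\leq2\nu.
\end{equation}
By linear programming duality, the cells have nonnegative weights $w_F$ summing to $\nu$ such that the cells meeting any one tuple have total weight at most $1$. Since $\ell\leq b\nu$, we can distribute the bits so that each cell $F$ gets at most $\lceil bw_F\rceil$ of them. The image of a tuple under $s_y$ then depends on at most $b+|C|^2$ bits of $y$. Every element of $C$ lies in a tuple of $C$, and the bound follows.
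\qed\end{proof}

\section{Gluing solution graphs}
All our reductions use one operation, which merges chosen components of a solution graph and creates no new ones. It is a long mapping cylinder, as used in the homotopy theory of graphs~\cite{Matsushita}.

A \emph{handle} on $B$ is a structure $E$ with two homomorphisms $\varphi,\psi:E\to B$. A \emph{jump} along it passes from $\varphi k$ to $\psi k$ or back, for some homomorphism $k:A\to E$.

\begin{lemma}\label{lem:glue}
Given handles $(E_j,\varphi_j,\psi_j)$ on $B$, one can extend $B$ to a structure $B^+$, adding at most $f(A)$ elements and tuples for each element and tuple of each $E_j$, so that:
\begin{enumerate}[(i)]
\item every homomorphism $A\to B^+$ is connected to one into $B$;
\item the two ends of any jump are connected in $\Hom(A,B^+)$;
\item a path of length $m$ in $\Hom(A,B^+)$ between homomorphisms into $B$ can be replaced by steps of $\Hom(A,B)$ and at most $m$ jumps.
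\end{enumerate}
If $p:B\to C$ satisfies $p\varphi_j=p\psi_j$ for all $j$, then $p$ extends to $B^+$.
\end{lemma}
\begin{proof}
Let $n=|A|+1$. For $u\in E_j$ and each \emph{level} $0<l<2n$, add an element $(j,u,l)$. These form the \emph{interior} of handle $j$. Write also $(j,u,0)=\varphi_j(u)$ and $(j,u,2n)=\psi_j(u)$. For each tuple $(u_1,\dots,u_r)$ of $E_j$, add to the same relation all tuples $((j,u_1,l_1),\dots,(j,u_r,l_r))$ whose levels lie in $\{0,\dots,2n\}$ and pairwise differ by at most one. The last claim follows by putting $p(j,u,l)=p\varphi_j(u)$.

For $k:A\to E_j$, the map $a\mapsto(j,k(a),\lambda(a))$ is a homomorphism whenever $\lambda$ differs by at most one on adjacent elements. This condition survives lowering a largest value of $\lambda$ by one, or raising a smallest. So all these maps are connected to both $\varphi_jk$ and $\psi_jk$, which proves (ii). Every homomorphism $g$ into the interior of handle $j$ has this form, with $k$ its projection $\bar g$ to $E_j$.

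Let $d$ fix $B$ and send $(j,u,l)$ to $\varphi_j(u)$ for $l<n$ and to $\psi_j(u)$ for $l>n$. This is a homomorphism on the substructure obtained by deleting level $n$. If $g$ avoids level $n$, then $g\sim dg$. Indeed, repeatedly take an element of $A$ whose level is farthest from $\{0,2n\}$, and move it one level toward the nearer end. Every tuple containing it uses only its old and new levels, so the move is valid. If $g$ uses level $n$, then its connected image lies in the interior of one handle $j$, and $g\sim\varphi_j\bar g$. This proves (i). Call $dg$, respectively $\varphi_j\bar g$, the \emph{representative} of $g$.

Consider adjacent $g,g'$. If both avoid level $n$, their representatives are equal or adjacent. Otherwise both lie in the interior of one handle $j$, because their images form a connected set of at most $n$ elements. Their projections are equal or adjacent, and each representative is the projection followed by $\varphi_j$ or $\psi_j$. So the representatives differ by at most one step and one jump. This proves (iii).
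\qed\end{proof}

A \emph{gadget} is a structure $G$ over $C$ with two sections $o_0,o_1$, such that for each $\sigma\in\Aut(C)$, every homomorphism $A\to G$ of type $\sigma$ is connected to $o_0\sigma e$ or to $o_1\sigma e$. Put
$$\Sigma(G)=\{\sigma\in\Aut(C)\mid o_0\sigma e\sim o_1\sigma e\}.$$
Whether $\id\in\Sigma(G)$ is a reachability question. The next lemma turns it into a connectivity question. Some care is needed because automorphisms of $C$ need not extend to $A$, so different types can behave differently.

\begin{lemma}\label{lem:conn}
Given a gadget $G$ and a set $\Sigma\subseteq\Aut(C)$ containing $\id$, one can construct a structure $B$ such that $\Hom(A,B)$ is connected if $\Sigma(G)=\Sigma$, and disconnected if $\Sigma(G)\subseteq\Sigma\setminus\{\id\}$. The number of elements and tuples grows by a factor of at most $f(A)$.
\end{lemma}
\begin{proof}
Let $\Sigma'=\Sigma\setminus\{\id\}$, and choose a maximal set $\Gamma\subseteq\Aut(C)$ with $\Gamma\Sigma'\neq\Aut(C)$. If $\theta\notin\Gamma\Sigma'$, then $\theta\notin(\Gamma\cup\{\theta\})\Sigma'$, so $\theta\in\Gamma$ by maximality. Hence $\Gamma\Sigma=\Aut(C)$. It therefore suffices to make $\Hom(A,B)$ connected exactly when $\Gamma\Sigma(G)=\Aut(C)$.

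Let $B'$ be the disjoint union of a central copy of $C$ and a copy $G_\gamma$ of $G$ for each $\gamma\in\Gamma$. Regard it as a structure over $C$, using the identity on the central copy and $\gamma p$ on $G_\gamma$. Add the element $*$ with its constant tuples, and obtain $B$ from Lemma~\ref{lem:glue} with these handles:
\begin{enumerate}[(a)]
\item for each $c\in C$, the substructure of $B'$ induced by the elements not over $c$, with its inclusion and the constant map to $*$;
\item for each $\gamma$, the structure $C$, with $o_0:C\to G_\gamma$ and the constant map to $*$;
\item for each $\gamma$, the structure $C$, with $o_1:C\to G_\gamma$ and the map $\gamma$ to the central copy.
\end{enumerate}
A degenerate $g:A\to B'$ is connected to $ge$, which jumps to $*$ by (a). Fix a type $\theta$. The central homomorphisms of this type are connected to $\theta e$. Those into $G_\gamma$ are connected to $o_0\gamma^{-1}\theta e$ or $o_1\gamma^{-1}\theta e$. The first of these jumps to $*$ and the second to $\theta e$. So if every $\theta$ has some $\gamma$ with $\gamma^{-1}\theta\in\Sigma(G)$, everything is connected to $*$.

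Conversely, let $\theta\notin\Gamma\Sigma(G)$. In $\Hom(A,B')$, take the union $Z$ of the component of $\theta e$ and, for each $\gamma$, the component of $o_1\gamma^{-1}\theta e$ in $G_\gamma$. Jumps of kind (a) involve no homomorphism of type $\theta$. A jump of kind (b) or (c) from $Z$ uses a map $k:A\to C$ of type $\gamma^{-1}\theta$, and then $k\sim\gamma^{-1}\theta e$. For (b) this would give $\gamma^{-1}\theta\in\Sigma(G)$, and for (c) both ends lie in $Z$. By Lemma~\ref{lem:glue}(iii), $Z$ is not connected to $*$.
\qed\end{proof}

\section{Hardness in unbounded memory}
A \emph{machine} on $\ell$ bits has a finite set $Q$ of states, an index $i(q)\leq\ell$ for each state, and a function $\delta:Q\times\{0,1\}\to Q\times\{0,1\}$. If $\delta(q,y_{i(q)})=(q',d')$, the successor of the configuration $(q,y)\in Q\times\{0,1\}^\ell$ is obtained by passing to $q'$ and setting bit $i(q)$ to $d'$. The \emph{configuration graph} joins each configuration to its successor by an undirected edge. As in~\cite{W}, determinism makes it harmless to forget directions: every component contains exactly one cycle of the successor function.

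\begin{lemma}\label{lem:machine}
Consider a machine on $\ell\leq b\mu(A)/2$ bits in which every configuration is connected to one of two configurations $z_0,z_1$. One can construct a gadget $G$ with at most $f(A)|Q|2^b$ elements and tuples such that $\Sigma(G)=\Aut(C)$ if $z_0,z_1$ are connected, and $\id\notin\Sigma(G)$ otherwise. The distance between $o_0e$ and $o_1e$ is at least that between $z_0$ and $z_1$.
\end{lemma}
\begin{proof}
Take disjoint copies $W_q$, for $q\in Q$, of the storage from Lemma~\ref{lem:packing}. The configuration $(q,y)$ corresponds to the section $s_y$ of $W_q$. Let $o_0,o_1$ correspond to $z_0,z_1$. For each transition $\delta(q,d)=(q',d')$, let $E$ be the substructure of $W$ formed by the images of the maps $s_y$ with $y_{i(q)}=d$. Let $\varphi$ include $E$ in $W_q$, and let $\psi:E\to W_{q'}$ overwrite bit $i(q)$ with $d'$ wherever it occurs. Adding these handles gives a structure $G$ over $C$.

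By Lemmas~\ref{lem:glue}, \ref{lem:type} and~\ref{lem:storage}, a homomorphism of type $\sigma$ is connected to some $s_y\sigma e$ in some $W_q$. This map can jump to the corresponding map for the successor of $(q,y)$. Thus $G$ is a gadget, and $\Sigma(G)=\Aut(C)$ if $z_0,z_1$ are connected.

Before the handles are added, the principal components correspond bijectively to configurations. A principal map into $E$ restricts to a section $s_y$ with $y_{i(q)}=d$. Hence each jump between principal components follows an edge of the configuration graph. Lemma~\ref{lem:glue}(iii) gives the remaining claims.
\qed\end{proof}

These constructions can be carried out tuple by tuple, in time $f(A)2^b(b|Q|)^{\Oh(1)}$. Recall that XL consists of the parameterized problems decidable in deterministic space $h(k)\log n$ for a computable $h$. Hardness refers to fpt-reductions.

\begin{proposition}\label{prop:xl}
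If a recursively enumerable class $\CC$ has unbounded memory, then $\problem{Reachability}(\CC)$ is XL-complete. So is $\problem{Connectivity}(\CC)$, if the members of $\CC$ are connected.
\end{proposition}
\begin{proof}
Both problems are in XL, by Reingold's algorithm~\cite{Reingold} applied to the solution graph.

Take a problem in XL, an instance of size $n$ with parameter $k$, and a Turing machine deciding it on a binary work tape. Put $b=\lceil\log_2 n\rceil$. We add a clock and restarts, following Gopalan et al.~\cite{GKMP}. The bits of our machine hold the work tape and a counter whose range exceeds the number of configurations of the Turing machine. This takes at most $h(k)b$ bits, for a computable $h$. The states hold the state and head positions of the Turing machine, and the position within the following routines.

After each simulated step, increment the counter. On rejection, counter overflow or an attempt to leave a tape, erase all bits in order and enter the initial state. On acceptance, enter a loop that erases all bits in order, forever. Let $z_0$ be the initial state with all bits zero, and $z_1$ the start of the accepting loop with all bits zero. From any configuration, the current routine ends, and the counter then forces a complete erasure. So every configuration leads to $z_0$ or $z_1$. If the instance is accepted, $z_0$ leads to $z_1$. Otherwise they lie on different cycles and are not connected.

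Enumerate $\CC$ until a component $A$ with $\mu(A)\geq2h(k)$ appears. Apply Lemma~\ref{lem:machine} and ask whether $o_0e\sim o_1e$. Both $|Q|$ and $2^b$ are polynomial in $n$ and $h(k)$, so this is an fpt-reduction. For connectivity, also apply Lemma~\ref{lem:conn} with $\Sigma=\Aut(C)$.
\qed\end{proof}

We now turn to a single structure. Call a map $x:X\to B$ a \emph{candidate} if, for each tuple of $A$ meeting $X$, it agrees on the positions in $X$ with some tuple of the corresponding relation of $B$. Restrictions of homomorphisms are candidates. By Grohe and Marx~\cite{GM}, there are at most $(\|A\|\|B\|)^{\rho^*(X)}$ candidates, and they can be listed in time $(\|A\|\|B\|)^{\rho^*(X)+\Oh(1)}$.

\begin{theorem}\label{thm:exponent}
Fix $A$ with $\mu=\mu(A)>0$. The largest finite distance in $\Hom(A,B)$, over all $B$ with $\|B\|\leq N$, is at least $N^{\mu/2-o(1)}$ and at most $\Oh(N^\mu)$. If $\mu>2$ and the Strong ETH holds, then reachability for $A$ cannot be decided in time $\Oh(N^{\mu/2-\varepsilon})$ for any $\varepsilon>0$.
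\end{theorem}
\begin{proof}
Let $X$ be an optimal determining set. Homomorphisms that agree on $X$ are at distance at most $f(A)$. So each candidate occurs at most $f(A)+1$ times on a shortest path, which gives the upper bound.

For the lower bound, take a binary counter on $\ell=\lfloor b\mu/2\rfloor$ bits. State $i$ flips bit $i$; it passes to state $i+1$ if the bit was $1$ and $i<\ell$, and to state $1$ otherwise. The configuration graph is connected, and its cycle passes through all counter values in order. The values $0$ and $2^{\ell-1}$ in state $1$ are thus at distance at least $2^{\ell-1}$. Lemma~\ref{lem:machine} reproduces this distance with a target of size $2^bb^{\Oh(1)}$.

Finally, given a CNF formula with $\ell$ variables, let the bits hold an assignment. Polynomially many states suffice to scan the clauses, enter the accepting loop if all are satisfied, and otherwise increment the assignment cyclically and scan again. Let $z_0,z_1$ be the starts of the scan and of the loop, with all bits zero. Every configuration leads to one of them, and they are connected exactly when the formula is satisfiable. With $b=\lceil2\ell/\mu\rceil$, the excluded algorithm would decide satisfiability in time $2^{(1-\varepsilon')\ell}$ times a polynomial, for some $\varepsilon'>0$.
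\qed\end{proof}

\section{Bounded memory}
Bounded memory leaves few states, but it may be hard to decide which are adjacent. Let $A_m$ be the clique $K_{m+1}$ with a loop at one vertex $c$. All other vertices can be moved to the value of $c$, so $\{c\}$ is determining. Add to a loopless graph two nonadjacent looped vertices, each joined to all the old ones. The two constant maps from $A_m$ are connected exactly when the graph contains $K_m$. On the other hand, a step that is hard to recognize is harmless if it can always be replaced by several easy ones. The following definitions take this into account.

Fix a determining set $X$. A \emph{rule} is a triple $(M,g,g')$, where $g\sim g'$ in $\Hom(A,M)$ and every element of $M$ lies in a tuple. Its \emph{application} along a homomorphism $\varphi:M\to B$ passes from $\varphi g|_X$ to $\varphi g'|_X$ or back. A \emph{chain} is a sequence of applications, each starting where the previous one ends. Since $X$ is determining, homomorphisms whose restrictions to $X$ are joined by a chain are connected. A finite set of rules is \emph{complete} if the converse holds for all $B$. Equivalently, for each $c\in X$ it provides a chain from $\iota|_X$ to $\iota'|_X$ in $A^c$. This condition is decidable.

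By the \emph{width} of $M$ we mean the submodular width of its hypergraph, whose edges are the sets of entries of tuples. This number is computable. For arity at most $r$ it lies between $(\mathrm{tw}(M)+1)/r$ and $\mathrm{tw}(M)+1$, so for bounded arity one may read treewidth instead. We use the following facts about constraint satisfaction on a recursively enumerable class of hypergraphs, with the hypergraph as parameter. If the width is bounded, the problem is fixed-parameter tractable. If it is unbounded, the problem is not fixed-parameter tractable under ETH~\cite{Marx}, and it is W[1]-hard when the arity is bounded~\cite{Grohe}.

A class is \emph{narrow} if there is an integer $w\geq1$ such that every component of every member has a determining set $X$ with $\rho^*(X)\leq w$ and a complete set of rules of width at most $w$.

\begin{proposition}\label{prop:fpt}
For a class of bounded memory, both problems have fpt-algorithms with an oracle for parameterized \problem{Clique}. For a narrow class, no oracle is needed.
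\end{proposition}
\begin{proof}
Find an optimal determining set $X$ and list the candidates. Keep those that extend to $A$, and join two if they extend to adjacent homomorphisms. The components of this graph correspond to those of $\Hom(A,B)$. Each test is a homomorphism problem for $A$ or some $A^c$, with some values prescribed. Such problems are in W[1] for any arity~\cite{PY}, so they reduce to \problem{Clique}.

For a narrow class, find a suitable $X$ and suitable rules by exhaustive search. If $X$ is empty, the answer is yes. Otherwise the restrictions of homomorphisms are exactly the ends of applications, as one sees by mapping a chain in $A^c$ to $B$. So it suffices to test, for each rule and pair of candidates, whether an application joins them. These are constraint problems of width at most $w$.
\qed\end{proof}

For bounded arity we can avoid searching for the rules. A \emph{$k$-strategy} from $A$ to $B$ is a nonempty family of partial homomorphisms with domains of size at most $k$. It must be closed under restriction, and each member with domain smaller than $k$ must extend within the family to any further element. Call a partial map \emph{consistent} if it belongs to a $k$-strategy. Restrictions of homomorphisms to at most $k$ elements are consistent. Strategies, and hence consistent maps, pull back along homomorphisms into $A$. For fixed $k$, consistency is decidable in polynomial time. Moreover, given a tree decomposition of $A$ with bags of size at most $k$, any consistent map whose domain lies in a bag extends to a homomorphism. See~\cite{DKV} for these facts.

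\begin{proposition}\label{prop:poly}
For a narrow class of bounded arity, both problems are in P.
\end{proposition}
\begin{proof}
Let $r$ bound the arity, and put $t=rw$ and $k=4t$. For each $X\subseteq A$ with $|X|\leq t$, define a graph $\Delta_X$ on all maps $X\to B$. Two maps that differ only at $c$ are adjacent if together they give a consistent map on $X\cup\{c'\}\subseteq A^c$. If $\alpha\sim\beta$, then their restrictions are connected in every $\Delta_X$.

We claim the converse for the set $X$ provided by narrowness, which has size at most $t$. Take an edge $xx'$ of $\Delta_X$ changing $c$, and a chain from $\iota|_X$ to $\iota'|_X$ in $A^c$. Let $M_1,\dots,M_m$ be disjoint copies of the structures of the rules applied. Let $u_j,u'_j:X\to M_j$ be their two marked maps, in the direction of the chain. Form $K$ by identifying $u'_j(a)$ with $u_{j+1}(a)$ for all $j<m$ and $a\in X$. The chain defines a homomorphism $K\to A^c$.

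Each $M_j$ has a tree decomposition with bags of size at most $t$. Add $u_j(X)$, $u'_j(X)$ and $u_1(X)$ to all its bags, and join consecutive trees. This decomposes $K$ with bags of size at most $k$, one of which contains $u_1(X)\cup u'_m(X)$. The consistent map given by $x,x'$ pulls back to this set and so extends to $K\to B$. This yields a chain from $x$ to $x'$ in $B$, proving the claim. Reachability is therefore decided by checking all the graphs $\Delta_X$.

For connectivity, accept if in every $\Delta_X$ all maps consistent for $A$ lie in one component. By the claim, acceptance implies that $\Hom(A,B)$ is connected. For the converse, it suffices to connect each consistent $x:X\to B$ in $\Delta_X$ to the restriction of a homomorphism. Take a path $\id=e_0,\dots,e_m=e$ in $\Hom(A,A)$, and put $h_0=x$. Given a consistent $h_j$ on $e_j(X)$, extend it consistently to $e_j(X)\cup e_{j+1}(X)$ and restrict to $e_{j+1}(X)$ to get $h_{j+1}$. The pair $e_j,e_{j+1}$ is a homomorphism from some $A^c$ to $A$. Pulling back along it shows that $h_je_j|_X$ and $h_{j+1}e_{j+1}|_X$ are equal or adjacent. By Lemma~\ref{lem:cells}, $C$ has a vertex cover of size at most $t$. It thus has a tree decomposition with bags of size at most $2t+1$, all containing $e(X)$. So $h_m$ extends to a homomorphism $h:C\to B$, and we have reached $he|_X$.
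\qed\end{proof}

For hardness we need rules that cannot be bypassed. They play the part of cores in Grohe's theorem. Fix an optimal determining set $X\subseteq C$. In a complete set, call a rule $R=(M,g,g')$ \emph{irreducible} if every chain from $g|_X$ to $g'|_X$ in $M$ applies $R$ along an automorphism of $M$.

\begin{lemma}\label{lem:irred}
One can compute a complete set of irreducible rules $(M,g,g')$, where each $M$ is a structure over $C$ and $g,g'$ are principal.
\end{lemma}
\begin{proof}
Start with the rules $(A^c,\iota,\iota')$ for $c\in X$, mapping both copies of $A$ to $C$ by $e$. Suppose that $R=(M,g,g')$ is not irreducible, and take a chain showing this. Replace $R$ by the rules $(\varphi(M),\varphi g,\varphi g')$, one for each application $\varphi$ of $R$ in the chain. The set stays complete, since any application of $R$ can be replaced by the image of the chain. The chain also shows $\varphi g\sim g$ in $\Hom(A,M)$, so the new maps are principal by Lemma~\ref{lem:type}. A rule has been replaced by finitely many rules with fewer elements, so the process terminates.
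\qed\end{proof}

\begin{proposition}\label{prop:static}
Let $\CC$ be recursively enumerable, of bounded memory, and not narrow. Then constraint satisfaction on some recursively enumerable class of hypergraphs of unbounded width fpt-reduces to $\problem{Reachability}(\CC)$. It also reduces to $\problem{Connectivity}(\CC)$ if the members of $\CC$ are connected. The hypergraphs have bounded arity if $\CC$ does.
\end{proposition}
\begin{proof}
Take the hypergraphs of the rules from Lemma~\ref{lem:irred}, over all components of members of $\CC$. Their width is unbounded, as $\CC$ is not narrow. Given a constraint instance on one of them, find by enumeration a corresponding $A$ and rule $R=(M,g,g')$, with its map $\pi:M\to C$.

Let $D$ be the structure whose elements are pairs of an element of $M$ and a value. Over each tuple of $M$, put one tuple for each assignment to its entries that satisfies the constraints on exactly that set of variables. Let $q:D\to M$ be the projection. Solutions of the instance are then homomorphisms $\chi:M\to D$ with $q\chi=\id$.

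Give a map $X\to M$ \emph{side} $0$ if it is joined to $g|_X$ by a chain that never applies $R$ along an automorphism, and side $1$ otherwise. By irreducibility, $g'|_X$ has side $1$. Take the disjoint union of $D$ and two copies $C_0,C_1$ of $C$, with embeddings $o_0,o_1$. For each section $s:C\to M$, add a handle consisting of the substructure of $D$ induced by $q^{-1}(s(C))$, its inclusion, and the map $\pi q$ to $C_i$, where $i$ is the side of $s|_X$. Call the resulting structure over $C$ by the name $G(D)$.

It is a gadget. Indeed, if $k:A\to D$ has type $\sigma$, then $s=qk|_C\,\sigma^{-1}$ is a section of $M$. The handle for $s$ lets $ke$ jump to $o_0\sigma e$ or $o_1\sigma e$.

If there is a solution $\chi$, then $\chi ge\sim\chi g\sim\chi g'\sim\chi g'e$. The first of these jumps to $o_0e$ and the last to $o_1e$. Suppose now that there is no solution. Give a principal $k:A\to D$ the side of $qk|_X$, and give principal maps into $C_i$ side $i$. Jumps preserve sides, because a principal map $k$ into the handle for $s$ satisfies $qk|_C=s$. Steps also preserve sides. To see this, join the restrictions of two adjacent maps by a chain in $D$ and project it to $M$. If the projected chain applied $R$ along an automorphism $q\varphi$, then $\varphi(q\varphi)^{-1}$ would be a solution. So $o_0e\sim o_1e$ exactly when there is a solution.

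For connectivity, perform the same construction with $M$ in place of $D$ and $q=\id$. Put $\Sigma=\Sigma(G(M))$; this set contains $\id$. Acting level by level on the handles, $q$ extends to a homomorphism $G(D)\to G(M)$ fixing $C_0$ and $C_1$. Hence $\Sigma(G(D))\subseteq\Sigma$. A solution $\chi$ gives the reverse inclusion in the same way, while without a solution $\id\notin\Sigma(G(D))$. Lemma~\ref{lem:conn} completes the reduction.
\qed\end{proof}

Propositions~\ref{prop:xl}, \ref{prop:fpt}, \ref{prop:poly} and~\ref{prop:static} together give the classification.

\begin{theorem}\label{thm:main}
Let $\CC$ be any recursively enumerable class of relational structures, and take $\|A\|$ as the parameter.
\begin{enumerate}
\item If $\CC$ is narrow, then $\problem{Reachability}(\CC)$ is fixed-parameter tractable. If the arity is also bounded, it is in P.
\item If $\CC$ has bounded memory but is not narrow, then $\problem{Reachability}(\CC)$ has an fpt Turing reduction to \problem{Clique} and is not fixed-parameter tractable unless ETH fails. If the arity is also bounded, it is W[1]-hard.
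\item If $\CC$ has unbounded memory, then $\problem{Reachability}(\CC)$ is XL-complete.
\end{enumerate}
If the members of $\CC$ are connected, the same holds for $\problem{Connectivity}(\CC)$.
\end{theorem}

\section{Loopless structures}\label{sec:loopless}
A structure is \emph{loopless} if no tuple repeats an element. A \emph{fold} is an endomorphism that sends one element to a different one and fixes all the rest. Repeatedly passing to the image of a fold, for as long as possible, gives a \emph{stiff reduct}.

\begin{theorem}\label{thm:loopless}
Let $\CC$ be a recursively enumerable class of loopless structures, of any arity. If the stiff reducts of the components of its members have vertex covers of bounded $\rho^*$, then $\problem{Reachability}(\CC)$ and $\problem{Connectivity}(\CC)$ are in P. Otherwise the first problem is XL-complete, and so is the second if the members of $\CC$ are connected.
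\end{theorem}
\begin{proof}
Let $C$ be a stiff reduct of $A$, and $e$ the composition of the folds. We check that this is a valid choice of $C$ and $e$. The fibers of a homomorphism $k$ into a loopless structure are independent sets. So if $h,h'$ are adjacent, then $hk\sim h'k$, by changing one fiber element by element, as in the treedepth algorithm of~\cite{W}. Induction over the folds now gives $e\sim\id$. If $k\sim\id$, then $ek|_C$ is connected to the identity in $\Hom(C,C)$. That identity is isolated, as $C$ has no fold. So $k$ has at least $|C|$ values, as required.

Every $c\in C$ is free. No neighbor of $c$ is mapped to $c$ by $e$, so extending $e$ by $c'\mapsto c'$ retracts $A^c$ onto $C^c$. By Lemma~\ref{lem:cells}, $\mu(A)$ is the least $\rho^*$ of a vertex cover of $C$. Hardness follows from Proposition~\ref{prop:xl}.

For the algorithm, compute $C$ by folding. Restriction to $C$ and composition with $e$ match the components of $\Hom(A,B)$ with those of $\Hom(C,B)$. By~\eqref{eq:lp}, linear programming finds a vertex cover $X$ of $C$ with $\rho^*(X)\leq2\mu(A)$. List its polynomially many candidates, with respect to $C$. A candidate extends to $C$ exactly when each element outside $X$, taken separately, has a compatible value. Two candidates differing at one element extend to adjacent homomorphisms exactly when each element outside $X$ has a value compatible with both. So the graph from the proof of Proposition~\ref{prop:fpt} can be built for $C$ in polynomial time.
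\qed\end{proof}

For graphs and digraphs, the condition is just a bound on the vertex cover number. Undirected trees fold to an edge and directed paths are stiff, which accounts for their opposite behavior in~\cite{W}. The digraphs formed by many directed paths of length two leaving a common root are also stiff. They give an XL-complete problem, although they have treedepth three and cores with three vertices. Finally, giving each edge of a hypergraph its own relation symbol rules out all folds within a component. So constraint reconfiguration on a recursively enumerable class of hypergraphs is in P if the components have vertex covers of bounded $\rho^*$, and reachability is XL-complete otherwise.

\section{Final remarks}
The restriction to connected structures in the results on connectivity is necessary. Take the disjoint union of $A_m$ and an edge with loops at both ends. Reachability is W[1]-hard on this class. Yet for a graph $B$, the solution graph is connected exactly when the looped vertices of $B$ induce a connected subgraph.

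Like the theorems of Grohe and Marx, ours treat the target as part of the input, and they do not classify the problems obtained by fixing it. For unbounded arity with loops, we characterize only fixed-parameter tractability and not polynomial time. We also leave open the exact exponent in Theorem~\ref{thm:exponent}. The factor of two comes from the rounding in~\eqref{eq:lp}, so closing the gap would need either denser storage than bits on edges, or a better way of counting the states that a determining set can take.

\end{document}
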